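\documentclass[a4paper,12pt]{amsart}
\usepackage[textwidth=420pt,textheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}

\title[Cohomological characterization for spanned polarizations]
{Cohomological characterization of projective spaces and hyperquadrics
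for spanned polarizations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\geq 2$.
In characteristic zero, J.~Wahl proved that $T_X\otimes L^{-1}$ has a nonzero section only for $(\PP^n,\sO(1))$.
For complete intersections in any characteristic, K.~Furukawa found that the only further cases are
the quadrics of odd dimension in characteristic two.
We prove that the same list is complete for arbitrary $X$,
provided that $L$ is spanned and defines a separable morphism.
We also show that separability cannot be omitted in any positive characteristic:
in dimension three and in all even dimensions, we construct varieties without rational curves
whose tangent sheaves contain an ample and spanned line bundle.
\end{abstract}

\maketitle

\section{Introduction}

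Extending work of S.~Mori and H.~Sumihiro \cite{MS}, J.~Wahl \cite{Wahl} proved the following in characteristic $p=0$:
if $L$ is an ample line bundle on a smooth projective variety $X$ of dimension $n\geq2$ and
$H^0(X,T_X\otimes L^{-1})\neq0$, then $(X,L)\simeq(\PP^n,\sO(1))$.
C.~Araujo, S.~Druel and S.~Kov\'acs \cite{ADK} generalized this to exterior powers of $T_X$.

For $p>0$ the list must be longer, since quadrics of odd dimension satisfy the non-vanishing condition when $p=2$
\cite[p.~316]{Wahl}. These quadrics are \emph{strange}: all their embedded tangent spaces pass through one point.
S.~Kleiman and R.~Piene \cite{KP} proved that no other smooth non-linear hypersurface is strange.
K.~Furukawa \cite[Theorem~1.1]{Fu} extended this to complete intersections, and showed that for these,
when $n\geq2$, strangeness amounts to $H^0(X,T_X(-1))\neq0$.
Recently, O.~Fujino and H.~Sato \cite{FS} proved the theorems of \cite{Wahl,ADK} for toric varieties in all characteristics.

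Here we put no restriction on the variety, and we do not require $L$ to embed it.
An ample and spanned (that is, globally generated) line bundle $L$ defines a finite morphism $\phi_L\colon X\to\PP^N$.
We call $\phi_L$ \emph{separable} if it is separable onto its image,
or equivalently, if its differential is injective at a general point.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ over an algebraically closed field $k$ of characteristic $p\geq0$.
Let $L$ be an ample and spanned line bundle such that $\phi_L$ is separable.
Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $H^0(X,T_X\otimes L^{-1})\neq0$;
\item[(b)] $(X,L)\simeq(\PP^n,\sO(1))$, or else $p=2$, $n$ is odd, and $X$ is a quadric in $\PP^{n+1}$ with $L=\sO_X(1)$.
\end{enumerate}
\end{thm}

A strange variety satisfies (a) with $L=\sO_X(1)$ by \cite[Proposition~2.5]{Fu},
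so Furukawa's theorem for $n\geq2$ is a special case.
We also obtain the analogue of \cite[Theorem~1.1]{ADK} for very ample line bundles.

\begin{cor}\label{cor:wedge}
Let $X\subset\PP^N$ be a smooth non-linear projective variety of dimension $n$, and let $1\leq q\leq n$.
Then $H^0(X,(\bigwedge^qT_X)(-q))\neq0$ if and only if $X$ is a quadric and either $q=n$, or $p=2$ and $n-q$ is even.
\end{cor}

One would like to have Theorem~\ref{thm:main} for all ample line bundles, as in $p=0$.
This fails in every positive characteristic, even for spanned ones.

\begin{thm}\label{thm:examples}
Let $p>0$, and let $n\geq2$ be even or equal to $3$.
Then there exist a smooth projective variety $X$ of dimension $n$, containing no rational curves,
and an ample and spanned line bundle $L$ on $X$ such that
\[
H^0(X,T_X\otimes L^{-1})\neq0\quad\text{and}\quad\omega_X\simeq L^{p^2-1}.
\]
\end{thm}

We do not know whether such examples exist for odd $n\geq5$.
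The closest earlier examples known to us are due to T.~Ekedahl \cite{Ek}.
For $p=2$ he found a minimal surface of general type with $H^1(X,\omega_X^{-1})\neq0$;
on such a surface, a positive power of $\omega_X$ embeds in $T_X$.
See also \cite[\S5.1]{Langer} for inseparable coverings of abelian surfaces
whose cotangent bundles are not generically semipositive.

The plan of the paper is the following.
In \S\ref{sec:construct}, we turn a section of $T_X\otimes L^{-1}$ into a finite covering $X\to\PP^n$
to which the vector fields pointing toward a fixed point $v$ lift.
In \S\ref{sec:zeros} and \S\ref{sec:lines}, we compute the Euler characteristic of a certain open subset of $X$
and describe the curves lying over the lines through $v$.
Linear sections of the covering may all be singular, so we study them with perverse sheaves.
An inequality on a ruled surface (\S\ref{sec:ruled}) gives inequalities between their Euler characteristics (\S\ref{sec:sections}).
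These force the degree of the covering to be at most two,
and Theorem~\ref{thm:main} and Corollary~\ref{cor:wedge} follow.
Theorem~\ref{thm:examples} is proved in \S\ref{sec:examples}, which is independent of the rest.

\section{Cohomology and strange coverings}

In this section $p>0$.
We denote by $e(Z)$ the compactly supported $\ell$-adic Euler characteristic of a $k$-scheme $Z$, where $\ell\neq p$.

\subsection{The covering attached to a section}\label{sec:construct}

Let $(t:z_1:\dots:z_n)$ be coordinates on $\PP^n$ with $n\geq2$, and let $v=(1:0:\dots:0)$.
The section $\partial/\partial t$ of $T_{\PP^n}(-1)$ vanishes only at $v$.
Let $\phi\colon X\to\PP^n$ be a finite surjective separable morphism from a smooth variety, and put $L=\phi^*\sO(1)$.
We call $\phi$ a \emph{strange covering} if $\partial/\partial t$ lifts to a section $D\in H^0(X,T_X\otimes L^{-1})$.
Explicitly, the vector fields $z_iD$ must satisfy
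\begin{equation}\label{eq:lift}
(z_iD)(t/z_i)=1,\qquad (z_iD)(z_j/z_i)=0.
\end{equation}

\begin{prop}\label{prop:covering}
If $(X,L)$ is as in Theorem~\ref{thm:main} and satisfies \textup{(a)},
then there is a strange covering $\phi\colon X\to\PP^n$ with $\phi^*\sO(1)=L$.
\end{prop}

The argument is an elementary instance of the Koszul vanishing in Green's $K_{p,1}$ theorem \cite{Green}.

\begin{proof}
Put $V=H^0(X,L)$, and let $D\neq0$ be a section of $T_X\otimes L^{-1}$.
For $b,c\in V$, the form $b\,dc-c\,db$ is a section of $\Omega_X\otimes L^2$.
Contracting it with $D$, we get an alternating bilinear map $V\times V\to V$, $(b,c)\mapsto[b,c]$.
The section $[b,c]$ vanishes at all common zeros of $b$ and $c$.

Let $X'=\phi_L(X)$, and let $b,c$ be general.
By Bertini's theorem, $X'\cap(b=0)$ is integral and $X'\cap(b=c=0)$ is reduced.
Thus $[b,c]/c$ is a regular function on $X'\cap(b=0)$, hence a constant $\gamma$.
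In the same way, $([b,c]-\gamma c)/b$ is constant on $X'$.
So $b\wedge c\wedge[b,c]=0$ for general $b,c$, and therefore for all $b,c$.

For $b\neq0$, every nonzero vector of $V/kb$ is now an eigenvector of $c\mapsto[b,c]$.
This endomorphism is therefore a scalar $-\lambda(b)$. We put $\lambda(0)=0$. By skew-symmetry,
\[
[b,c]=\lambda(c)b-\lambda(b)c
\]
for independent $b,c$.
The function $\lambda$ is linear on each plane of $V$, as one sees by taking $c$ outside that plane (note that $\dim V\geq3$).
Since $\phi_L$ is separable and $D\neq0$, we have $\lambda\neq0$.

Choose $t\in V$ with $\lambda(t)=1$, and general $z_1,\dots,z_n\in\ker\lambda$.
The $z_i$ have no common zero on the divisor $(t=0)$, and the forms $d(z_i/t)$ are independent at a general point of $X$.
Hence $\phi=(t:z_1:\dots:z_n)$ is finite and separable.
The equalities $[z_i,t]=z_i$ and $[z_i,z_j]=0$ give \eqref{eq:lift}.
\end{proof}

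\subsection{Zeros of the section}\label{sec:zeros}

We fix a strange covering $\phi$, and set
\[
d=\deg\phi,\qquad r=\#\phi^{-1}(v),\qquad r_0=\#\{x\in X\mid D(x)=0\}.
\]
Every zero of $D$ lies over $v$, so $r_0\leq r$.
Let $X^\circ=X\setminus\phi^{-1}(v)$, and let $\pi_v=(z_1:\dots:z_n)\colon X^\circ\to\PP^{n-1}$.
Both $\phi$ and $\pi_v$ are flat.

\begin{lem}\label{lem:zeros}
We have $\deg c_n(T_X\otimes L^{-1})=r_0$.
If $p=2$ and $r=r_0=1$, then $d$ is odd.
\end{lem}

\begin{proof}
Put $\delta=tD$ and $w_i=z_i/t$. Then $\delta w_i=-w_i$, so $\delta^p=\delta$ by separability of $\phi$.
Let $x$ be a zero of $D$. The eigenspaces of $\delta$ define a $\ZZ/p$-grading of $R=\sO_{X,x}$
for which the maximal ideal is homogeneous.
Choose regular parameters $u_i$ with $\delta u_i=a_iu_i$, $a_i\in\mathbb F_p$.
Since $x$ is an isolated zero, all $a_i$ are nonzero.
Hence the zero scheme of $D$ is reduced, which gives the first assertion.

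In the situation of the second assertion, all $u_i$ and $w_i$ are odd, and $d=\dim_kR/(w)$.
For a graded module of finite length, let $\sdim$ be the dimension of the even part minus that of the odd part.
We compute $\sum_i(-1)^i\sdim\Tor_i^R(R/(w),R/(u))$ with the Koszul complex of $u$, and then with that of $w$.
The result is $2^n\sdim R/(w)=2^n\sdim R/(u)=2^n$. Thus $\sdim R/(w)=1$, and $d$ is odd.
\end{proof}

For a form $g(z_1,\dots,z_n)$ of degree $p$, we set $U_g=(t^p\neq g)\subset X^\circ$.

\begin{prop}\label{prop:euler}
For general $g$, we have $e(U_g)=r_0-r$.
\end{prop}

\begin{proof}
The divisor $\Delta=(t=0)\subset X$ is smooth by \eqref{eq:lift}. With $h=c_1(L)$, we get
\[
e(X)-e(\Delta)=\int_X\frac{c(T_X)}{1+h}=\deg c_n(T_X\otimes L^{-1})=r_0.
\]
It remains to show that the divisor $(t^p=g)$ has the same Euler characteristic as $\Delta$.

The functions on $X^\circ$ annihilated by $D$ form the structure sheaf of a variety $Y$,
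and $X^\circ\to Y$ is a universal homeomorphism.
On $(z_i\neq0)$, put $\tau=t/z_i$. By \eqref{eq:lift} and separability, $(z_iD)^p=0$.
Hence $1,\tau,\dots,\tau^{p-1}$ is a basis of $\sO_X$ over $\sO_Y$ \cite[Theorem~27.3]{Ma}, and so
$\sO_Y/(\tau^p)=\sO_X/(\tau)$.

The functions $\tau^p$ and $z_j/z_i$ belong to $\sO_Y$.
Thus $t^p=g$ defines a Cartier divisor $\Delta_g\subset Y$, finite over $\PP^{n-1}$.
These divisors form a proper flat family over the vector space of all $g$, and $\Delta_0\simeq\Delta$ is smooth.
The family is therefore smooth near $g=0$, and $e(\Delta_g)=e(\Delta)$ for general $g$.
\end{proof}

\subsection{Curves over the lines through $v$}\label{sec:lines}

\begin{lem}\label{lem:lines}
There is a factorization $d=cd'$ with the following property.
Let $\Lambda$ be the line through $v$ corresponding to any geometric point of a suitable dense open subset of $\PP^{n-1}$.
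Then $\phi^{-1}(\Lambda)$ has $c$ irreducible components; each is generically \'etale of degree $d'$ over $\Lambda$,
and each contains all the points of $\phi^{-1}(v)$.
Moreover, $d'=1$ implies $d=1$.
\end{lem}

\begin{proof}
For the first part it suffices to treat the geometric generic line.
Since $X$ is irreducible, the components of $\phi^{-1}(\Lambda)$ are conjugate over $k(\PP^{n-1})$.
They are generically \'etale over $\Lambda$ because $\phi$ is separable.
By flatness, a point of $\phi^{-1}(v)$ lies on some component dominating $\Lambda$.
Being $k$-rational, it lies on all of them.

Suppose that $d'=1$. Then each reduced component maps isomorphically onto $\Lambda$, so $\phi^{-1}(v)$ is a single point $x$.
The image of the differential of $\phi$ at $x$ contains the direction of a general line through $v$.
Thus $\phi$ is \'etale at $x$, and $d=1$.
\end{proof}

\section{Degree of a strange covering}

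The aim of this section is the following result.

\begin{thm}\label{thm:degree}
Let $\phi\colon X\to\PP^n$ be a strange covering of degree $d>1$ in characteristic $p>0$.
Then $p=2$, $n$ is odd, and $d=2$.
\end{thm}

We can spread out $(X,\phi,D)$ over a finitely generated $\overline{\mathbb F}_p$-algebra and specialize to a general closed point.
This gives a strange covering of the same degree.
Until Theorem~\ref{thm:degree} is proved, we therefore assume $k=\overline{\mathbb F}_p$.

\subsection{Preliminary}

We write $\chi(Z,K)$ for the compactly supported Euler characteristic of the restriction to $Z$ of a constructible $\Ql$-complex $K$.
In an algebraic family, it is constant on a dense open set of parameters.
A \emph{Kummer sheaf} is a rank one local system on $\Gm$ of finite order prime to $p$.
We use the following standard facts.

\begin{enumerate}
\item[(P1)] On a local complete intersection of pure dimension $m$, the complex $\Ql[m]$ is perverse \cite[III.6.5]{KW}.
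Perversity is preserved by $f_!$ for $f$ affine and quasi-finite, by $f^*[m]$ for $f$ smooth of relative dimension $m$,
and by restriction to a general fiber over a base of dimension $m$ followed by the shift $[-m]$ \cite[\S4]{BBD}.
It is also preserved by the Fourier--Deligne transform on a vector bundle \cite[1.3.2.3]{Laumon}.

\item[(P2)] Let $Z\to\A^1$ be a morphism with fibers $Z_\epsilon$, and let $K$ be perverse on $Z\setminus Z_0$.
The shifted complex of nearby cycles $\Psi K=R\Psi K[-1]$ is perverse on $Z_0$,
and is unchanged by a base change $\epsilon\mapsto\epsilon^m$.
If $Z\to\A^1$ is proper, then $\chi(Z_0,\Psi K)=-\chi(Z_\epsilon,K)$ for general $\epsilon$.
If $K$ is perverse on the whole of $Z$, then the cone of $K|_{Z_0}[-1]\to\Psi K$ is perverse. See \cite[\S4]{Illusie}.

\item[(P3)] Let $Q$ be perverse on $\Gm$. Then $\chi(\Gm,Q)\geq0$, and equality implies that $Q[-1]$ is a local system.
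This number is unchanged by tensoring with a Kummer sheaf,
and is multiplied by $m$ under pull-back by $y\mapsto y^m$ if $p\nmid m$.
All this follows from the Grothendieck--Ogg--Shafarevich formula.
\end{enumerate}

The next lemma uses twisting by a general Kummer sheaf, a device familiar from \cite{GL}.
Let $K$ be perverse on the torus $\Gm^2$ with coordinates $(\epsilon,x)$.
For $a\in\ZZ$, we embed the torus in $\A^1\times\Gm$ by the coordinates $(\epsilon,y)$, where $x=\epsilon^ay$.
Let $\Psi_aK$ be the resulting perverse sheaf of nearby cycles on $\{0\}\times\Gm$.

\begin{lem}\label{lem:circles}
For a finite set $A\subset\ZZ$ and general $\epsilon$, we have
\[
-\chi(\{\epsilon\}\times\Gm,K)\geq\sum_{a\in A}\chi(\Gm,\Psi_aK).
\]
\end{lem}

\begin{proof}
For a Kummer sheaf $\sL$ we have $\Psi_a(K\otimes x^*\sL)\simeq\Psi_aK\otimes y^*\sL$, and this twist changes neither side.
So we may assume that the local monodromy of $\Psi_aK$ at $0$ and at $\infty$ has no nonzero invariants, for all $a\in A$.

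Let $j\colon\Gm^2\to Z$ be the toric surface whose fan is the half-plane subdivided by the rays $(0,\pm1)$ and $(1,a)$, $a\in A$.
The function $\epsilon\colon Z\to\A^1$ is proper.
Its fiber $Z_0$ is the union of one copy of $\Gm$ for each $a\in A$ and of finitely many torus-fixed points.
The complex $Q=\Psi(j_!K)$ is perverse, it restricts to $\Psi_aK$ on the copies of $\Gm$,
and $\chi(Z_0,Q)$ is the left hand side of the inequality.

The stalks of $Q$ lie in degrees $-1$ and $0$, and $\mathcal H^{-1}(Q)$ has no nonzero section with finite support.
Hence the stalk of $\mathcal H^{-1}(Q)$ at a fixed point injects into the local monodromy invariants along the branches through that point,
which vanish. So each fixed point contributes a nonnegative number to $\chi(Z_0,Q)$.
\end{proof}

\subsection{Perverse sheaves on a ruled surface}\label{sec:ruled}

Let $\pi\colon P=\Tot(\sO(p))\to\PP^1$ be the total space of $\sO(p)$, with tautological fiber coordinate $s$.
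Let $E$ be the section at infinity of its completion to a $\PP^1$-bundle.
Given a perverse sheaf $K$ on $P$, we choose a general section $H\subset P$ and two general points of $\PP^1$,
which we name $0$ and $\infty$.
Let $H^*$ be the part of $H$ over $\Gm=\PP^1\setminus\{0,\infty\}$.
For a general fiber $F$ of $\pi$, let $F^*=F\setminus H$. We set
\[
\beta(K)=p\,\chi(F^*,K)-\chi(H^*,K).
\]

\begin{prop}\label{prop:ruled}
We have $\beta(K)\geq0$.
\end{prop}

\begin{proof}
We translate $s$ so that $H=(s=0)$, and take coordinates $(x_0:x_1)$ on $\PP^1$ such that $x=x_1/x_0$
has its zero and its pole at the chosen points. The equation
\[
s=x_0x_1^{p-1}/\epsilon^{p-1}
\]
defines an \'etale morphism $\theta\colon\Gm^2\to P$ in the coordinates $(\epsilon,x)$.
For fixed $\epsilon$ it defines a section of $\pi$, which tends to $H$ as $\epsilon\to\infty$.
As $H$ is general, $\chi(\{\epsilon\}\times\Gm,\theta^*K)=\chi(H^*,K)$ for general $\epsilon$.
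We apply Lemma~\ref{lem:circles} to $\theta^*K$ with $A=\{1,0,1-p\}$.

For $a=1$, the map $\theta$ is given by $(x,s/x_0^p)=(\epsilon y,y^{p-1})$.
It extends to an \'etale morphism on $\A^1\times\Gm$,
and on $\epsilon=0$ it is the Kummer covering of degree $p-1$ of the punctured fiber over $0$.
By (P2) and (P3),
\[
\chi(\Gm,\Psi_1\theta^*K)\geq-(p-1)\chi(F^*,K).
\]
For $a=1-p$, the map is given by $(1/x,s/x_1^p)=(\eta/y,1/y)$ with $\eta=\epsilon^{p-1}$.
In the coordinates $(\eta,y)$ this is an open immersion of $\A^1\times\Gm$,
which identifies $\eta=0$ with the punctured fiber over $\infty$.
Thus $\chi(\Gm,\Psi_{1-p}\theta^*K)\geq-\chi(F^*,K)$. Adding up, we obtain
\begin{equation}\label{eq:middle}
\beta(K)\geq\chi(\Gm,\Psi_0\theta^*K)\geq0.
\end{equation}
This proves the proposition.
\end{proof}

For $p=2$ we also need to understand a case of equality.

\begin{prop}\label{prop:equality}
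Let $p=2$. Let $f\colon S\to P$ be a finite morphism, where $S$ is a local complete intersection of pure dimension two.
Assume that $e(S\setminus f^{-1}(H))=0$ for general $H$.
Then each irreducible component of the geometric generic fiber of $S\to\PP^1$ has exactly one place at infinity,
and its separable degree over the fiber of $P$ is a power of $2$.
\end{prop}

\begin{proof}
Let $G$ be the absolute Galois group of $k(P)$, and let $G_0$ be the kernel of its map to that of $k(\PP^1)$.
Let $I^w\subset I\subset G_0$ be the wild inertia group and the inertia group of $E$.
The group $G$ permutes the points of the geometric generic fiber of $f$.
The components in the statement correspond to the $G_0$-orbits, and their places at infinity to the $I$-orbits.
Since $I^w$ is a pro-$2$ group, it suffices to show that $I^w$ and $G_0$ have the same orbits,
that is, the same invariants in the permutation representation.
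So let $\sF$ be an irreducible summand of this representation on which $G_0$ acts non-trivially.
We must prove that $\sF^{I^w}=0$.

\smallskip
\emph{Step 1.}
Let $K$ be a simple constituent of the perverse sheaf $f_*\Ql[2]$.
If $K$ has the form $\pi^*Q[1]$, then $\chi(P\setminus H,K)=0$, because $P\setminus H$ is a $\Gm$-bundle over $\PP^1$.
Otherwise $\pi_!K$ is perverse.
Indeed, it lies in perverse degrees $0$ and $1$, as $\pi$ is affine of relative dimension one.
Its cohomology in degree $1$ corresponds to the largest quotient of $K$ of the form $\pi^*Q[1]$ \cite[4.2.6]{BBD}.
In this case both terms on the right of
\[
\chi(P\setminus H,K)=\chi(\Gm,\pi_!K)+\beta(K)
\]
are nonnegative. The sum of $\chi(P\setminus H,K)$ over all constituents is $e(S\setminus f^{-1}(H))=0$,
so both terms vanish.

From now on, $K$ is the constituent whose generic stalk is $\sF[2]$. It is not of the form $\pi^*Q[1]$.
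Hence $\beta(K)=0$, and $\pi_!K[-1]$ is a local system on $\Gm$ by (P3).
Since $0$ and $\infty$ are general, $\pi_!K[-1]$ is a local system $\mathcal W$ on $\PP^1$, and so it is constant.

\smallskip
\emph{Step 2: $\sF^I=0$.}
As $\sF$ has finite monodromy, we may descend to a finite field so that $\sF$ is pure of weight $0$.
Let $\overline P$ be the quadric cone obtained by adding one point to $P$,
and let $\overline K$ be the intermediate extension of $K$ to $\overline P$.
It is pure of weight $2$, and its stalk at the vertex lies in negative degrees.
Therefore
\[
H^2(\PP^1,\mathcal W)=H^1_c(P,K)=H^1(\overline P,\overline K)
\]
is pure of weight $3$ \cite[5.1.14, 5.3.2]{BBD}. The stalks of $\mathcal W$ are thus pure of weight $1$.

On a general fiber $F$ we have $K|_F=\sF'[2]$ for a sheaf $\sF'$.
By what we have seen, $H^1_c(F,\sF')$ is pure of weight $1$, and $H^2_c(F,\sF')=0$.
The latter says that the finite monodromy group of $\sF'$ has no nonzero invariants.
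Let $I_F$ be the inertia group of $F$ at infinity. In the exact sequence
\[
H^0(F,\sF')\to\sF^{I_F}\to H^1_c(F,\sF'),
\]
the first map is then zero. So is the second, since $\sF^{I_F}$ has weight $0$. Hence $\sF^{I_F}=0$.
For general $F$, the image of $I_F$ in the monodromy group of $\sF$ is contained in a conjugate of the image of $I$.
It follows that $\sF^I=0$.

\smallskip
\emph{Step 3: $\sF^{I^w}=0$.}
Suppose the contrary. Then there is a Kummer sheaf $\sL$ such that, for a uniformizer $\varpi$ along $E$, the space
\[
R_\varpi=(\sF\otimes\varpi^*\sL)^I
\]
is nonzero. It is a representation of the absolute Galois group of $k(E)$,
and $R_{u\varpi}=R_\varpi\otimes u^*\sL$ for a unit $u$ along $E$.
At a general point of $E$, it is therefore unramified whenever $\varpi$ is a local equation of $E$ at that point.
We may assume that this holds at $0$ and at $\infty$.

In the notation of the proof of Proposition~\ref{prop:ruled}, we have $\epsilon=x_0x_1/s$.
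So $\Psi_0\theta^*K$ is the complex of nearby cycles of $K$ along $E\setminus\{0,\infty\}$ for this function.
By \eqref{eq:middle} and (P3), it is a shifted local system.
Its generic stalk contains $R_\epsilon$, because twisting by $\epsilon^*\sL$ does not change the underlying complex of nearby cycles.
Hence $R_\epsilon$ is unramified on $\Gm$.

Put $\varpi=x_0^2/s=\epsilon/x$. Then $R_\varpi$ is unramified on $\Gm$ and at $0$.
Since $x^2\varpi=x_1^2/s$ is a local equation of $E$ at $\infty$,
the representation $R_\varpi\otimes x^*\sL^{\otimes2}$ is unramified at $\infty$.
Thus $R_\varpi$ is a tame local system on $\A^1$, hence trivial. This forces $\sL^{\otimes2}$ to be trivial.
As $\sL$ has odd order, $\sL$ is trivial, contradicting Step~2.
\end{proof}

\subsection{Euler characteristics of linear sections}\label{sec:sections}

We return to the strange covering $\phi$.
For $0\leq j\leq n-1$, we take a general $j$-plane $\Lambda_j\subset\PP^{n-1}$ and a general form $g$ of degree $p$, and set
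\[
e_j=e(U_g\cap\pi_v^{-1}(\Lambda_j)),\qquad b_j=(-1)^{j+1}(e_j-e_{j-1}),
\]
where $\Lambda_{-1}=\emptyset$ and $e_{-1}=0$. Proposition~\ref{prop:euler} becomes
\begin{equation}\label{eq:alternating}
r-r_0=b_0-b_1+b_2-\dots+(-1)^{n-1}b_{n-1}.
\end{equation}

\begin{prop}\label{prop:growth}
For $1\leq j\leq n-1$, we have $b_j\geq(p-1)b_{j-1}$.
\end{prop}

We reduce this to Proposition~\ref{prop:ruled} by a Fourier transform, in the spirit of \cite{KL}.

\begin{proof}
Fix a general form $g_0$ and a general flag $\Lambda_{j-2}\subset\Lambda_j$.
Take coordinates $x_0,\dots,x_j$ on $\Lambda_j$ such that $\Lambda_{j-2}=(x_0=x_1=0)$.
The scheme $Z=\pi_v^{-1}(\Lambda_j\setminus\Lambda_{j-2})$ is a local complete intersection of pure dimension $j+1$.
We regard it as a scheme over $\PP^1$ by $(x_0:x_1)$.
For $a=(a_1,\dots,a_j)$ in $\mathcal A=k\oplus H^0(\PP^1,\sO(p-1))^{j-1}$, put
\[
f_a=a_1(t^p-g_0)+a_2x_2+\dots+a_jx_j.
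\]
We claim that for general $a$ there is a perverse sheaf $K$ on $P$ such that
\begin{equation}\label{eq:transform}
\chi(T,K)=(-1)^j\,e\bigl((f_a+s\neq0)\subset Z\times_{\PP^1}T\bigr)
\end{equation}
for every locally closed subset $T\subset P$.

To construct $K$, let $Z'\to Z$ be the pull-back of the complement of the zero section in $\Tot(\sO(-p))$,
with fiber coordinate $\lambda$. Consider the morphism over $\PP^1$
\[
\mu=(\lambda,\ \lambda(t^p-g_0),\ \lambda x_2,\dots,\lambda x_j)\colon Z'\to B,
\]
where $B=\Tot(\sO(-p)\oplus\sO\oplus\sO(1-p)^{j-1})$.
Since $\phi$ is finite, $\mu$ is finite over the open set $(\lambda\neq0)$. So it is affine and quasi-finite.
By (P1), the Fourier--Deligne transform of $\mu_!\Ql[j+2]$ is perverse on the dual bundle $B^\vee$.
We pull it back by the evaluation map $P\times\mathcal A\to B^\vee$, which is smooth, and restrict it to $P\times\{a\}$.
After the shift by $\dim P-\dim B^\vee=-j$, this gives a perverse sheaf $K$ for general $a$.

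The Fourier transform includes a shift by the rank $j+1$ of $B$. Hence
\[
\chi(T,K)=(-1)^{j+1}\chi\bigl(Z'\times_{\PP^1}T,\ \sL_\psi(\lambda(f_a+s))\bigr),
\]
where $\sL_\psi$ is the Artin--Schreier sheaf.
If $\lambda=0$ were allowed, the last Euler characteristic would be $e(f_a+s=0)$, by integration over $\lambda$.
The locus $\lambda=0$ contributes $e(Z\times_{\PP^1}T)$. Subtracting it, we get \eqref{eq:transform}.

Now let $H=(s=h(x_0,x_1))$ be general.
The condition $f_a+h\neq0$ defines $U_g\cap Z$, where $g$ is a general member of a linear family of forms containing $g_0$.
So the numbers $e_j$, $e_{j-1}$, $e_{j-2}$ can be computed with this $g$.
Over $\PP^1$, the set $U_g\cap Z$ has Euler characteristic $e_j-e_{j-2}$,
and its general fiber has Euler characteristic $e_{j-1}-e_{j-2}$.
Taking $T=H^*$ in \eqref{eq:transform}, we find
\[
-\chi(H^*,K)=(-1)^{j+1}(e_j-2e_{j-1}+e_{j-2})=b_j+b_{j-1}.
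\]
Next take $T=F^*$, and let $Z_F$ be the corresponding fiber of $Z$.
The set in \eqref{eq:transform} is the complement of a copy of $U_g\cap Z_F$ in $Z_F\times\Gm$. Thus
\[
-\chi(F^*,K)=(-1)^j(e_{j-1}-e_{j-2})=b_{j-1}.
\]
Proposition~\ref{prop:ruled} now reads $b_j+b_{j-1}\geq p\,b_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Lemma~\ref{lem:lines}, we have $d=cd'$ with $d'\geq2$.
The number $-b_0$ is the Euler characteristic of the preimage of a general line through $v$,
with $v$ and one general point removed.
The normalization of each of its $c$ components has at least $r+d'$ punctures,
and normalization does not decrease the Euler characteristic of a curve. Hence
\begin{equation}\label{eq:b0}
b_0\geq c(r+d'-2)\geq r\geq1.
\end{equation}
By Proposition~\ref{prop:growth}, the sequence $b_0,b_1,\dots,b_{n-1}$ is non-decreasing, and it is strictly increasing if $p\geq3$.

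Suppose that $n$ is odd, so that $n\geq3$. By \eqref{eq:alternating},
\[
r\geq r-r_0=b_0+(b_2-b_1)+\dots+(b_{n-1}-b_{n-2}).
\]
Comparing this with \eqref{eq:b0}, we get $c=1$, $d'=2$ and $b_2=b_1$. Thus $d=2$ and $p=2$.

Suppose that $n$ is even. Then
\[
0\geq r_0-r=(b_1-b_0)+\dots+(b_{n-1}-b_{n-2}).
\]
Hence $r=r_0$ and $b_1=b_0$. In particular $p=2$ and $e_1=b_1-b_0=0$.
So Proposition~\ref{prop:equality} applies to $S=\pi_v^{-1}(\Lambda_1)$, mapped to $P$ by $s=t^2$.
It shows that $d'$ is a power of $2$,
and that each component of the curve in Lemma~\ref{lem:lines} has only one point over $v$.
Therefore $d$ is even and $r=r_0=1$. This contradicts Lemma~\ref{lem:zeros}.
\end{proof}

The field $k$ is again an arbitrary algebraically closed field.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication ``(b) $\Rightarrow$ (a)'' is known: $\partial/\partial t$ is a section of $T_{\PP^n}(-1)$,
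and for $p=2$ it is tangent to the quadric $t^2+z_1z_2+\dots+z_nz_{n+1}=0$.

Assume (a). For $p=0$ we apply \cite{Wahl}. For $p>0$ we take the strange covering $\phi$ of Proposition~\ref{prop:covering}.
If $d=1$, then $\phi$ is an isomorphism. Otherwise $p=2$, $n$ is odd and $d=2$, by Theorem~\ref{thm:degree}.
Then $\phi_*\sO_X=\sO\oplus\sO(-m)$ for some $m\geq1$,
and $X$ is a divisor of degree $2m$ in the total space of $\sO_{\PP^n}(m)$. With $h=c_1(L)$, it follows that
\[
c(T_X\otimes L^{-1})=\frac{1+(m-1)h}{(1-h)(1+(2m-1)h)}
=\frac12\Bigl(\frac1{1-h}+\frac1{1+(2m-1)h}\Bigr).
\]
Since $\deg h^n=2$ and $n$ is odd, Lemma~\ref{lem:zeros} gives $0\leq r_0=1-(2m-1)^n$.
Hence $m=1$, and $X$ is a quadric in $\PP^{n+1}$ with $L=\sO_X(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wedge}]
Let $\sigma\neq0$ be a section of $(\bigwedge^qT_X)(-q)$ with $q\geq2$, and let $X'$ be a general hyperplane section.
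Contraction with the conormal bundle of $X'$ sends $\sigma|_{X'}$ to a section of $(\bigwedge^{q-1}T_{X'})(1-q)$.
This section is nonzero, because the contraction of a nonzero $q$-vector with a general covector is nonzero.
Repeating this, we see that for any $q\geq1$ the non-vanishing gives a smooth linear section $X''$
of dimension $n-q+1$ with $H^0(X'',T_{X''}(-1))\neq0$. Note that $\deg X''=\deg X\geq2$.
If $q=n$, then $X''$ is a curve with $\deg X''\leq\deg T_{X''}\leq2$.
If $q<n$, then Theorem~\ref{thm:main} shows that $p=2$, that $n-q$ is even, and that $\deg X''=2$.
In both cases $X$ is a quadric.

Conversely, let $X$ be a smooth quadric. The determinant of $T_X(-1)$ is trivial, which settles the case $q=n$.
If $p=2$, the polar form of the quadric is alternating, with radical of dimension at most one.
It induces an alternating form of rank $\geq n-1$ on $T_X(-1)$, whose fiber at $x$ is $x^\perp/x$.
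For even $n-q$, the divided power of order $(n-q)/2$ of this form is a nonzero section of
$\bigwedge^{n-q}(T_X(-1))^\vee\simeq\bigwedge^q(T_X(-1))$.
\end{proof}

\section{Inseparable polarizations}\label{sec:examples}

Let $p>0$, and let $W$ be the product of $n$ supersingular elliptic curves.
A superscript $(p)$ denotes pull-back by the absolute Frobenius morphism.

\subsection{Smooth inseparable coverings of $W$}

Coverings obtained by extracting a $p$-th root of one section, as in \cite{Ek,Langer},
are usually singular over the critical points of that section.
The following construction avoids these singularities by using a vector bundle of higher rank.

\begin{prop}\label{prop:torsor}
Let $M$ be an ample line bundle and $\sE$ a vector bundle on $W$. Suppose that we are given homomorphisms
\[
\sigma\colon\sO_W^n\to\sE,\qquad\iota\colon M\to\sE,\qquad\rho\colon\sE\to M^p
\]
such that
\begin{enumerate}
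\item[(i)] $(\sigma,\iota)\colon\sO_W^n\oplus M\to\sE$ is surjective;
\item[(ii)] $\iota\neq0$ and $\rho\circ\iota=0$;
\item[(iii)] $\iota$ vanishes at every point where $\rho$ vanishes.
\end{enumerate}
Then there are a smooth variety $X$, a finite bijective morphism $f\colon X\to W$,
and a nonzero homomorphism $f^*M\to T_X$. Moreover, $\omega_X\simeq f^*(\det\sE)^{p-1}$.
\end{prop}

\begin{proof}
The Cartier operator annihilates the invariant $1$-forms of $W$, so they are locally exact.
Choose an affine open covering $\{W_\alpha\}$ and $x^\alpha\in\sO(W_\alpha)^n$
such that the components of $dx^\alpha$ form a fixed basis of invariant forms.
Then $x^\alpha-x^\beta=(c^{\alpha\beta})^{(p)}$ for a cocycle $c^{\alpha\beta}$ with values in $\sO_W^n$.
Since $M^p$ is ample on an abelian variety, $H^1(W,M^p)=0$.
So we can write $\rho\sigma(c^{\alpha\beta})=\kappa^\alpha-\kappa^\beta$ with $\kappa^\alpha\in H^0(W_\alpha,M^p)$.

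We glue the total spaces of the bundles $\sE|_{W_\alpha}$, with tautological sections $u^\alpha$,
by $u^\alpha-u^\beta=\sigma(c^{\alpha\beta})$. On the resulting affine bundle $A\to W$, the expressions
\[
w=\rho(u^\alpha)-\kappa^\alpha,\qquad
\Theta=(u^\alpha)^{(p)}-\sigma^{(p)}(x^\alpha)-\iota^{(p)}(w)
\]
do not depend on $\alpha$. They are sections of the pull-backs of $M^p$ and $\sE^{(p)}$, respectively.
Let $X\subset A$ be the zero scheme of $\Theta$, and let $f$ be its projection to $W$.

In a local frame of $\sE$, the equations of $X$ express each $u_i^p$ as a polynomial of degree $\leq1$ in $u$.
Hence $f$ is finite and surjective.
The difference $u$ of two points in one fiber of $f$ satisfies $u^{(p)}=\iota^{(p)}(\rho(u))$.
Applying $\rho^{(p)}$ and using (ii), we get $\rho(u)^p=0$, and then $u=0$. Thus $f$ is bijective.

In a local frame, the entries of $\sigma^{(p)}$ and $\iota^{(p)}$ are $p$-th powers. Therefore
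\[
d\Theta=-\sigma^{(p)}(dx^\alpha)-\iota^{(p)}(dw)\colon\ T_A\to\sE^{(p)}.
\]
At a point where $\rho\neq0$, the map $(dx^\alpha,dw)\colon T_A\to\sO^n\oplus M^p$ is surjective,
so $d\Theta$ is surjective by (i).
At a point where $\rho=0$, we have $\iota=0$ by (iii). Then $\sigma$ is surjective by (i), and again $d\Theta$ is surjective.
Hence $X$ is smooth, and it is irreducible because $f$ is a homeomorphism.
The adjunction formula gives $\omega_X\simeq f^*(\det\sE^{(p)}\otimes\det\sE^\vee)$.

Finally, the relative tangent bundle of $A\to W$ is the pull-back of $\sE$,
and $d\Theta$ restricts to $-\iota^{(p)}\circ\rho$ on it.
By (ii), the nonzero map $f^*\iota\colon f^*M\to T_A|_X$ takes values in $\ker d\Theta=T_X$.
\end{proof}

\subsection{Construction of the vector bundles}

For $n=3$ we use a rank two bundle with four generators defined by a Pfaffian identity;
bundles of this kind are studied in \cite{KPR}.

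\begin{proof}[Proof of Theorem~\ref{thm:examples}]
It suffices to find data as in Proposition~\ref{prop:torsor} with $M$ spanned and $\det\sE\simeq M^{p+1}$.
Indeed, $L=f^*M$ then has the required properties, and $X$ contains no rational curves since it is finite over $W$.

Suppose that $n$ is even. Let $M$ be very ample, and let $a_0,\dots,a_n\in H^0(W,M)$ have no common zero.
We define $\sE$ as the cokernel of
\[
(a_1^p,\dots,a_n^p,a_0^{p+1})\colon M^{-p}\to\sO_W^n\oplus M.
\]
It is a vector bundle with determinant $M^{p+1}$. Let $(\sigma,\iota)$ be the quotient map, and let $\rho$ be induced by
\[
(a_2^p,-a_1^p,\ \dots,\ a_n^p,-a_{n-1}^p,\ 0)\colon\sO_W^n\oplus M\to M^p.
\]
Then $\rho\circ\iota=0$, and both $\rho$ and $\iota$ vanish exactly on $(a_1=\dots=a_n=0)$. So (i)--(iii) hold.

Suppose that $n=3$. Let $M_0$ be very ample, and put $m=2p+1$ and $M=M_0^m$.
Choose $a_1,a_2\in H^0(W,M_0^p)$ and $b_1,b_2\in H^0(W,M_0^{p+1})$ with no common zero. We have
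\[
(a_1b_1)^m+(a_2b_2)^m=\prod_{\zeta^m=1}(a_1b_1+\zeta a_2b_2),
\]
where each factor is a section of $M$.
Put $\xi_i=a_i^m$ and $\eta_i=b_i^m$ for $i=1,2$.
Let $\xi_3$ be the product of $p$ of the factors, and let $-\eta_3$ be the product of the other $p+1$ factors.
Then $\xi_i\in H^0(W,M^p)$, $\eta_i\in H^0(W,M^{p+1})$, and $\sum_i\xi_i\eta_i=0$. The matrix
\[
\begin{bmatrix}
0&\eta_3&-\eta_2&\xi_1\\
-\eta_3&0&\eta_1&\xi_2\\
\eta_2&-\eta_1&0&\xi_3\\
-\xi_1&-\xi_2&-\xi_3&0
\end{bmatrix}
\]
defines an alternating form on $\sO_W^3\oplus M$ with values in $M^{p+1}$.
It vanishes nowhere and its Pfaffian is zero, so it has rank two at every point.
Let $(\sigma,\iota)\colon\sO_W^3\oplus M\to\sE$ be the quotient by its radical.
The induced form $\langle\ ,\ \rangle$ on $\sE$ is non-degenerate, whence $\det\sE\simeq M^{p+1}$.
We set $\rho=\langle\,\cdot\,,\iota\rangle\colon\sE\to M^p$.
Then $\rho\circ\iota=0$, the maps $\rho$ and $\iota$ have the same zeros, and $\iota\neq0$ because $\xi_1\neq0$.
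So (i)--(iii) hold in this case as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} C.~Araujo, S.~Druel and S.~J.~Kov\'acs,
\emph{Cohomological characterizations of projective spaces and hyperquadrics},
Invent. Math. \textbf{174} (2008), 233--253.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Ek} T.~Ekedahl,
\emph{Canonical models of surfaces of general type in positive characteristic},
Publ. Math. IH\'ES \textbf{67} (1988), 97--144.

\bibitem{FS} O.~Fujino and H.~Sato,
\emph{Characteristic-free characterizations of projective space for smooth toric varieties},
arXiv:2609.03282.

\bibitem{Fu} K.~Furukawa,
\emph{Cohomological characterization of hyperquadrics of odd dimensions in characteristic two},
arXiv:1304.1634.

\bibitem{GL} O.~Gabber and F.~Loeser,
\emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

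\bibitem{Green} M.~Green,
\emph{Koszul cohomology and the geometry of projective varieties},
J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem{Illusie} L.~Illusie,
\emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque \textbf{223} (1994), 9--57.

\bibitem{KL} N.~Katz and G.~Laumon,
\emph{Transformation de Fourier et majoration de sommes exponentielles},
Publ. Math. IH\'ES \textbf{62} (1985), 145--202.

\bibitem{KW} R.~Kiehl and R.~Weissauer,
\emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.

\bibitem{KP} S.~Kleiman and R.~Piene,
\emph{On the inseparability of the Gauss map}, Contemp. Math. \textbf{123} (1991), 107--129.

\bibitem{KPR} N.~Mohan Kumar, C.~Peterson and A.~P.~Rao,
\emph{Construction of low rank vector bundles on $\PP^4$ and $\PP^5$},
J. Algebraic Geom. \textbf{11} (2002), 203--217.

\bibitem{Langer} A.~Langer,
\emph{On smooth projective D-affine varieties}, arXiv:1906.00227.

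\bibitem{Laumon} G.~Laumon,
\emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil},
Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MS} S.~Mori and H.~Sumihiro,
\emph{On Hartshorne's conjecture}, J. Math. Kyoto Univ. \textbf{18} (1978), 523--533.

\bibitem{Wahl} J.~Wahl,
\emph{A cohomological characterization of $\PP^n$}, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
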